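\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\U{\mathcal{U}}
\def\f{\varphi}
\def\e{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Geodesics with Exponentially Growing Speed on Breathing Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a triaxial ellipsoid whose semi-axes vary periodically in time has geodesics with speed tending to infinity, unless the ellipsoids are all similar. This answers a question of Clarke. If the shape never comes to rest, the speed can grow exponentially, which is the fastest possible rate, even though every frozen geodesic flow is integrable.
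\end{abstract}

\maketitle

\section{Introduction}

Let $a_1(t)>a_2(t)>a_3(t)>0$ be $C^\infty$ functions on $\T=\R/2\pi\Z$, and consider the \emph{breathing ellipsoid}
\[
M_t=\Big\{z\in\R^3:\ \sum_i z_i^2/a_i(t)=1\Big\}.
\]
It is the image of the unit sphere under the linear embedding $G_t(y)=(\sqrt{a_i(t)}\,y_i)_i$, which pulls the Euclidean metric back to $g_t=\sum_i a_i(t)\,dy_i^2$. The geodesic flow on $M_t$ is the nonautonomous flow of the Lagrangian $\frac12g_t(\dot y,\dot y)$, or equivalently of the Hamiltonian $\frac12|p|^2_{g_t}$ on $T^*\mathbb S^2$. We write $v(t)=|\dot y(t)|_{g_t}$ for the speed. When $t$ is frozen we recover Jacobi's integrable problem, in which $v$ is constant.

Clarke \cite{Cl} showed that a surface with a transverse homoclinic geodesic admits a specially designed, localised fluctuation with orbits of unbounded speed. He explains that his paper was motivated by the following question, which he leaves open.

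\begin{question}\label{q}
Does a breathing ellipsoid have geodesics whose energy tends to infinity?
\end{question}

Here no frozen flow has a transverse homoclinic orbit, and we are not free to design the perturbation. Moreover, as noted in \cite{Cl}, the scattering map may well be trivial. In one case the answer is clearly negative: if the $M_t$ are all similar, then $|p|_{g_0}$ is conserved, and every geodesic has bounded speed. We prove that this is the only such case, whatever the amplitude of the breathing.

\begin{theorem}\label{thm1}
Suppose the ellipsoids $M_t$ are not all similar. Then there are $\e,x_0,C>0$ such that for every $\e$-Lipschitz function $x:\R\to[x_0,\infty)$ there is a geodesic with
\[
C^{-1}x(t)^2\le v(t)\le C\,x(t)^2\quad\text{for all }t\in\R .
\]
In particular there are geodesics whose speed grows like $t^2$, and oscillatory geodesics, with $\liminf_{t\to\infty}v<\infty=\limsup_{t\to\infty}v$.
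\end{theorem}

Every geodesic satisfies $|\dot v/v|\le\frac12\max_{i,t}|\dot a_i/a_i|$, so the speed grows at most exponentially. Exponential growth does occur under an explicit open and dense condition.

\begin{theorem}\label{thm2}
Suppose the shape of $M_t$ never comes to rest, in the sense that the vectors $\dot a(t)$ and $a(t)$ are linearly independent for every $t$. Then there are $\e,x_0,C>0$ such that for every $\e$-Lipschitz function $x:\R\to[x_0,\infty)$ there is a geodesic with
\[
|\log v(t)-x(t)|\le C\quad\text{for all }t\in\R .
\]
In particular there are geodesics whose speed grows exponentially.
\end{theorem}

For example, Theorem \ref{thm2} applies to $a(t)=a^0+\eta(\cos t,\sin t,0)$ for every triaxial $a^0$ and every small $\eta>0$. Both theorems also hold for a free particle constrained to the moving surface, a model that involves no choice of embedding. They extend to higher dimensions as well (see the remarks at the end of Section \ref{sec5}).

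The mechanism is not special to ellipsoids. Let $\C\subset\R^2\setminus\{0\}$ be an open convex cone, and consider a Hamiltonian
\begin{equation}\label{class}
H=H_0(I,t)+H_1(\f,I,t)+H_2(\f,I,t),\qquad(\f,I,t)\in\T^2\times\C\times\T,
\end{equation}
where $H_j$ is $C^\infty$ and positively homogeneous of degree $2-j$ in $I$, and $\partial_I^2H_0$ is positive definite. A periodic family of integrable geodesic flows takes this form in action-angle coordinates, on any cone where it is convex. Write $\omega=\partial_IH_0$.

\begin{theorem}\label{thm3}
Fix $H_0$, and suppose that for some $I$ the direction of $\omega(I,t)$ is not constant in $t$. Then for a $C^\infty$-residual set of functions $H_1$, and every $H_2$, the conclusion of Theorem \ref{thm2} holds for \eqref{class}, with $|I|$ in place of $v$.
\end{theorem}

The proofs avoid separatrices and scattering maps altogether. At high speed the actions $I$ are adiabatic invariants, but they can change in the direction of a vector $k\in\Z^2$ when $k\cdot\omega\approx0$. A transverse passage through such a resonance allows a change of order $|I|^{1/2}$. Near a time at which the resonant ray turns around, the ray moves so slowly that it can carry an orbit with it, and this allows a change of order $|I|$. Alternating between two different resonances produces a net gain. The first effect gives Theorem \ref{thm1}, and the second gives Theorems \ref{thm2} and \ref{thm3}.

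There are two difficulties. The first is that the resonances must be shown to act on the given ellipsoid. In Section \ref{sec2} we find a region in which the frozen flow is convex, and in Section \ref{sec3} we compute $H_1$ there. A monodromy argument shows that every change of shape moves the frequencies, and an analysis of complex singularities shows that the resonant harmonics of high order do not vanish. The second difficulty is that infinitely many other resonances are crossed in each period. In Section \ref{sec4} we prove a variational shadowing theorem that needs no information about them. The transition chains are constructed in Section \ref{sec5}.

Unbounded energy growth for forced geodesic flows is known as the Mather problem, and it is usually obtained from a transverse homoclinic orbit of the frozen flow \cite{BT,DLS,Cl}. Gelfreich and Turaev \cite{GT} obtained exponential growth for time-periodic metrics whose frozen flows have a horseshoe, by switching between periodic orbits with different adiabatic invariants. Our alternation between resonances plays the role of their switching. Exponential growth without frozen chaos has been observed in billiards that are periodically split into pieces \cite{STR}; our orbits, by contrast, stay in a region foliated by regular tori. For the billiard in a breathing ellipse, acceleration was observed numerically in \cite{LDS}, and proved in \cite{DFT} after adding a quartic deformation.

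Scattering on resonances, capture into resonance, and their description by a pendulum with torque belong to the theory of Neishtadt and others \cite{Ne,NV,Do}. The idea of gaining energy by a zigzag between two resonances appears in \cite{IN}, where it is supported by heuristics and numerics for a rectangular billiard. Our way of changing the actions of a minimiser is Mather's \cite{Ma} (see also \cite{Be}). The use of complex singularities to detect resonant harmonics goes back to Darboux and Poincar\'e.

Several questions remain open. The geodesics we construct start at high speed, and we say nothing about the measure of the set that they form. We do not treat families in which two axes become equal. Finally, we do not know whether the rate $t^2$ can always be improved when the shape does come to rest.

\section{Analysis of the Frozen Problem}\label{sec2}

In this section we introduce action-angle coordinates for the geodesics that wind around the longest axis, and prove that the Hamiltonian is convex in these coordinates. We then locate the complex singularities of the motion. The separation of variables is classical; see \cite[Section 3.5]{Kl}.

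\subsection{Action-Angle Coordinates}

Fix $t$ and put $A(s)=\prod_i(s-a_i)$. The elliptic coordinates $\lambda\in[a_2,a_1]$ and $\mu\in[a_3,a_2]$ of $y\in\mathbb S^2$ are defined by
\begin{equation}\label{ell}
\sum_i\frac{y_i^2}{s-a_i}=\frac{(s-\lambda)(s-\mu)}{A(s)},
\end{equation}
and in terms of them
\begin{equation}\label{metric}
g_t=(\lambda-\mu)\Big(-\frac{\lambda\,d\lambda^2}{4A(\lambda)}+\frac{\mu\,d\mu^2}{4A(\mu)}\Big).
\end{equation}
On the band $\{\lambda>a_2\}$ we have smooth coordinates $(\xi_1,\xi_2)\in(-\frac\pi2,\frac\pi2)\times\T$, with $\lambda=a_1-(a_1-a_2)\sin^2\xi_1$, $\mu=a_3+(a_2-a_3)\sin^2\xi_2$ and
\[
y=\Big(\sin\xi_1\sqrt{\tfrac{a_1-\mu}{a_1-a_3}},\ \cos\xi_1\cos\xi_2,\ \sin\xi_2\sqrt{\tfrac{\lambda-a_3}{a_1-a_3}}\Big).
\]
Let $p_1,p_2$ be the conjugate momenta. For $E>0$ and $\kappa\in(a_2,a_1)$, the equations
\[
\frac{\lambda-a_3}{\lambda}\,p_1^2=2E(\lambda-\kappa),\qquad\frac{a_1-\mu}{\mu}\,p_2^2=2E(\kappa-\mu),\qquad p_2>0
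\]
define an invariant torus of energy $E$. On this torus the momentum conjugate to $s\in\{\lambda,\mu\}$ satisfies
\begin{equation}\label{mom}
p_s^2=-2E\,\frac{s(s-\kappa)}{4A(s)}.
\end{equation}
The symmetries $y\mapsto(-y_1,y_2,y_3)$ and $y\mapsto(y_1,-y_2,-y_3)$ do not depend on $t$. They preserve each torus and generate a group acting freely on it. We denote by $\U_t$ the quotient of the union of these tori by this group. From now on we work in the quotient, since its orbits lift to $T^*\mathbb S^2$.

Take $2E=1$, and define $\tau$ so that arclength is $(\lambda-\mu)\,d\tau$. Then both $\lambda$ and $\mu$ solve
\begin{equation}\label{ode}
\Big(\frac{ds}{d\tau}\Big)^2=R(s):=-\frac{4A(s)(s-\kappa)}{s}.
\end{equation}
Let $\lambda(\tau)\in[\kappa,a_1]$ and $\mu(\tau)\in[a_3,a_2]$ be the oscillating solutions with $\lambda(0)=a_1$ and $\mu(0)=a_3$. They are even functions, and we denote their periods by $T_1,T_2$. The quotient torus is parametrised by $(\tau_1,\tau_2)\in\R/T_1\Z\times\R/T_2\Z$, with $\lambda=\lambda(\tau_1)$ and $\mu=\mu(\tau_2)$, and its orbits are the lines $(\tau,\tau+\varsigma)$. We write $\av{\cdot}$ for the mean with respect to $\tau$.

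Since $p_\lambda d\lambda=(\lambda-\kappa)d\tau_1$ and $p_\mu d\mu=(\kappa-\mu)d\tau_2$ when $2E=1$, the actions are
\[
I_1=\frac{\sqrt{2E}}{2\pi}\int_0^{T_1}(\lambda-\kappa)\,d\tau,\qquad I_2=\frac{\sqrt{2E}}{2\pi}\int_0^{T_2}(\kappa-\mu)\,d\tau.
\]
As a form in $s$, $d\tau$ depends on $\kappa$ only through the factor $|s-\kappa|^{-1/2}$. Hence for a smooth function $g$ independent of $\kappa$, and $s=\lambda$ or $\mu$,
\begin{equation}\label{diff}
\partial_\kappa\int_0^{T_j}(s-\kappa)g(s)\,d\tau=-\frac12\int_0^{T_j}g(s)\,d\tau .
\end{equation}
Thus $\partial_\kappa I$ is a positive multiple of $(-T_1,T_2)$. As $\kappa$ runs through $(a_2,a_1)$, the argument of $I$ increases from some $r_*(t)<\pi/2$ to $\pi/2$. We restrict attention to the cone
\[
\C=\{\max\nolimits_tr_*(t)<\arg I<\pi/2\},
\]
and write the energy as $E=H_0(I,t)$.

The actions generate a torus action on $\U_t$. It preserves the Liouville form $p\,dy$, because $I$ is homogeneous of degree one. We measure the angles $\f$ from the covectors at $y=(0,1,0)$ with $p_1,p_2>0$. The Liouville form vanishes on this section and equals $I_j$ on the $j$th generator, so $p\,dy=I\cdot d\f$ for fixed $t$. The coordinates $(\f,I)$ are smooth and $2\pi$-periodic in $t$. On the extended phase space we therefore have
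\begin{equation}\label{defH1}
p\,dy=I\cdot d\f-H_1(\f,I,t)\,dt,
\end{equation}
with $H_1$ smooth and homogeneous of degree one. Consequently the nonautonomous geodesic flow has Hamiltonian $H_0+H_1$, and its speed is $v=\sqrt{2H_0}$.

For any function $H_0$ that is positive and homogeneous of degree two, we put $r=\arg I$ and $\varrho(r,t)=\arg\omega(I,t)$. We choose the branch with $|\varrho-r|<\pi/2$, which is possible since $I\cdot\omega=2H_0>0$. Euler's identity $\omega=(\partial_I^2H_0)I$ gives
\begin{equation}\label{twist}
\partial_r\varrho=|I|^2|\omega|^{-2}\det\partial_I^2H_0 .
\end{equation}
For the ellipsoid, $\omega\cdot\partial_\kappa I=0$ gives $\tan\varrho=T_1/T_2$.

\begin{lemma}\label{convex}
We have $T_1>T_2$ and $\partial_\kappa(T_1/T_2)>0$. The Hessian $\partial_I^2H_0$ is positive definite on $\C$.
\end{lemma}

\begin{proof}
With $dm=|A(s)(s-\kappa)|^{-1/2}ds$ we have $T_1=\int_\kappa^{a_1}\sqrt s\,dm$ and $T_2=\int_{a_3}^{a_2}\sqrt s\,dm$. Use the coordinate $X(s)=(s-a_3)/(a_1-s)$ to define the M\"obius involution $\Theta:X\mapsto X(a_2)X(\kappa)/X$. It permutes $a_3,a_2,\kappa,a_1$, so it multiplies the measure $dm$ by a constant. This constant is $1$, as $\Theta$ is an involution. Moreover $\Theta$ maps $[a_3,a_2]$ onto $[\kappa,a_1]$, is decreasing in $s$, and is nondecreasing in $\kappa$.

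Let $\mathbb E$ be the expectation for the normalised measure $dm$ on $[a_3,a_2]$. Then
\[
T_1/T_2=\mathbb E\sqrt{\Theta(s)}\,\big/\,\mathbb E\sqrt s>1 .
\]
For a function $g(s,\kappa)$ we have $\partial_\kappa\mathbb Eg=\mathbb E\,\partial_\kappa g+\operatorname{Cov}\big(g,-\frac1{2(\kappa-s)}\big)$. The second argument of the covariance is strictly decreasing in $s$. So the numerator above has positive derivative, and the denominator has negative derivative.

It follows that $\partial_r\varrho>0$, and by \eqref{twist} the Hessian has positive determinant. It is positive in the direction $I$, and hence positive definite.
\end{proof}

\subsection{Complex Singularities}

For a function $g$, denote by $g(\lambda)_l$ and $g(\mu)_l$ the $l$th Fourier coefficients of $g(\lambda(\tau))$ and $g(\mu(\tau))$, with respect to the periods $T_1$ and $T_2$. For real $g$ they are real and even in $l$. Put
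\[
\vartheta_1=\int_{a_1}^\infty\frac{ds}{\sqrt{|R(s)|}},\qquad\vartheta_2=\int_0^{a_3}\frac{ds}{\sqrt{|R(s)|}}.
\]

\begin{lemma}\label{fourier}
The following estimates hold as $l\to\infty$, uniformly on compact sets of parameters $(a,\kappa)$. With $\nu=2\pi l/T_1$,
\[
|\lambda_l|\asymp\nu e^{-\nu\vartheta_1},\qquad|(\lambda^2)_l|\asymp\nu^3e^{-\nu\vartheta_1},\qquad(\lambda^{-1})_l=O(\nu^{-1/3}e^{-\nu\vartheta_1}).
\]
With $\nu=2\pi l/T_2$,
\[
|\mu_l|\asymp\nu^{-5/3}e^{-\nu\vartheta_2},\qquad(\mu^2)_l=O(\nu^{-7/3}e^{-\nu\vartheta_2}),\qquad|(\mu^{-1})_l|\asymp\nu^{-1/3}e^{-\nu\vartheta_2}.
\]
\end{lemma}

\begin{proof}
The function $\tau=\int_{a_1}^sds/\sqrt{R(s)}$ is a Schwarz--Christoffel map. Its image has right angles at the images of $a_1,\kappa,a_2,a_3,\infty$, and an angle $3\pi/2$ at the image of $0$. For a suitable sign of the root, it maps the lower half-plane conformally onto the L-shaped hexagon
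\[
\big[0,\tfrac{T_1}2\big]\times[0,\vartheta_1]\ \cup\ \big[\tfrac{T_1-T_2}2,\tfrac{T_1}2\big]\times[\vartheta_1,\vartheta_1+\vartheta_2].
\]
The bottom side corresponds to $[\kappa,a_1]$ and the top side to $[a_3,a_2]$. The point $\infty$ goes to $i\vartheta_1$, and $0$ goes to $\frac{T_1-T_2}2+i\vartheta_1$.

On the first rectangle the inverse map is $\lambda(\tau)$. By Schwarz reflection, $\lambda$ is holomorphic and nonzero in $|\operatorname{Im}\tau|<\vartheta_1$. Modulo $T_1$, it extends holomorphically and without zeros across $\operatorname{Im}\tau=\vartheta_1$, except at three distinct points: $i\vartheta_1$, where $s=\infty$, and $\pm\frac{T_1-T_2}2+i\vartheta_1$, where $s=0$.

On the second rectangle the inverse map is $\mu$, after a translation of $\tau$. In the same way $\mu$ is holomorphic and nonzero in $|\operatorname{Im}\tau|<\vartheta_2$. Modulo $T_2$, the only exceptional point on $\operatorname{Im}\tau=\vartheta_2$ is $i\vartheta_2$, where $s=0$.

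By \eqref{ode}, a point with $s=\infty$ is a double pole. Near a point $\tau_0$ with $s=0$, the solution is a holomorphic function of $(\tau-\tau_0)^{2/3}$ with a simple zero. All of these local expansions depend continuously on the parameters. The estimates now follow from Lemma \ref{darboux} in the appendix.
\end{proof}

\section{The Nonautonomous Part of the Hamiltonian}\label{sec3}

This section has three aims: to compute $H_1$, to show that the breathing moves the frequencies, and to show that it excites the resonances of high order. We encode the velocity of the ellipsoid in the polynomial
\[
P(s)=\sigma s^2+\beta s+\gamma,\qquad P(a_i)=\dot a_i\quad(i=1,2,3).
\]
The vectors $\dot a$ and $a$ are dependent exactly when $\sigma=\gamma=0$.

\subsection{Computation of $H_1$}

Fix $t$. The function $\partial_tH_0/H_0$ is homogeneous of degree zero, so it is a function of $\kappa$. Define
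\[
h(\kappa)=\frac{\partial_tH_0}{H_0}+\beta-\sigma\sum_ia_i,\qquad N(s)=(s-\kappa)\Big(h+3\sigma s+\sigma\kappa+\frac\gamma s\Big).
\]

\begin{lemma}\label{H1}
We have
\begin{equation}\label{means}
\av{N(\lambda)}=\av{N(\mu)}=:q .
\end{equation}
On a torus with $2E=1$, the function $H_1$ is the sum of the derivative of a smooth function along the frozen flow and of $K_1(\tau_1)+K_2(\tau_2)$. Here $K_1,K_2$ are periodic, and
\[
2K_1'=N(\lambda)-q,\qquad2K_2'=q-N(\mu).
\]
\end{lemma}

\begin{proof}
Differentiate $\sum y_i^2/(\lambda-a_i)=0$ with respect to $t$, keeping $y$ fixed. This gives $\sum y_i^2(P(a_i)-\partial_t\lambda)/(\lambda-a_i)^2=0$. Expand $P(a_i)$ around $\lambda$, and use the identity $\sum y_i^2/(\lambda-a_i)^2=-(\lambda-\mu)/A(\lambda)$, which follows from \eqref{ell}. Doing the same for $\mu$, we obtain
\[
\partial_t\lambda=P(\lambda)-\frac{\sigma A(\lambda)}{\lambda-\mu},\qquad\partial_t\mu=P(\mu)+\frac{\sigma A(\mu)}{\lambda-\mu}.
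\]
By \eqref{metric}, the two fractions, with their signs, are the components of the gradient $Y$ of $\sigma(\lambda^2+\mu^2)/8$. This function is smooth on $\mathbb S^2$, and $p(Y)$ is its derivative along the frozen flow. On the extended phase space, where $y_1y_2y_3\neq0$, we thus have
\[
p\,dy=p_\lambda\big(d\lambda-P(\lambda)dt\big)+p_\mu\big(d\mu-P(\mu)dt\big)-p(Y)\,dt .
\]

Restrict this form to a level set of $I$. There $E$ and $\kappa$ are functions of $t$, and $p_s$ is the function of $(s,t)$ given by \eqref{mom}. Take the exterior derivative and compare with \eqref{defH1}. Along each torus we find
\[
d\big(H_1-p(Y)\big)=\sum_{s=\lambda,\mu}\big(\partial_tp_s+\partial_s(Pp_s)\big)\,ds .
\]
Logarithmic differentiation of \eqref{mom} gives
\begin{align*}
\frac{2\big(\partial_tp_s+\partial_s(Pp_s)\big)}{p_s}&=\frac{\dot E}E+\frac{P(s)-\dot\kappa}{s-\kappa}+\frac{P(s)}s+2P'(s)-\sum_i\frac{P(s)-P(a_i)}{s-a_i}\\
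&=h+3\sigma s+\sigma\kappa+\frac\gamma s+\frac{P(\kappa)-\dot\kappa}{s-\kappa}.
\end{align*}
Put $q=\dot\kappa-P(\kappa)$. Since $p_\lambda d\lambda=(\lambda-\kappa)d\tau_1$ and $p_\mu d\mu=(\kappa-\mu)d\tau_2$, it follows that
\[
2\,d\big(H_1-p(Y)\big)=(N(\lambda)-q)\,d\tau_1-(N(\mu)-q)\,d\tau_2 .
\]
By continuity this holds on the whole torus. The left side is exact, which gives \eqref{means} and the lemma.
\end{proof}

\subsection{Motion of the Frequencies}

\begin{lemma}\label{sweep}
Fix $t$.
\begin{enumerate}[(i)]
\item If $(\sigma,\gamma)\ne(0,0)$, then $\partial_t\varrho(\cdot,t)$ does not vanish identically on any interval.
\item If $\sigma=0$ and $\gamma\neq0$, then $\partial_t\varrho(\cdot,t)$ has no zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $h$, the vector $\partial_t\omega-H_0\partial_Ih$ is a multiple of $\omega$. Also $I\cdot\partial_Ih=0$, whereas $I\cdot\omega>0$. Hence $\partial_t\varrho=0$ if and only if $h'(\kappa)=0$.

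(i) Suppose $h$ is constant on an interval. Consider the genus two curve $w^2=-sA(s)(s-\kappa)$, on which $d\tau=s\,ds/2w$. With $h$ held at its constant value, $sN(s)$ is a polynomial in $(s,\kappa)$ of degree at most three in $s$. So $N\,d\tau$ has no residues. The periods of $d\tau$ and $N\,d\tau$ continue analytically in $\kappa$ along all paths in $\mathbb C\setminus\{0,a_1,a_2,a_3\}$.

Let $\Gamma_1,\Gamma_2$ be the cycles over $[\kappa,a_1]$ and $[a_3,a_2]$, oriented so that $\int_{\Gamma_j}d\tau=T_j$. By \eqref{means},
\begin{equation}\label{det}
\int_{\Gamma_1}N\,d\tau\int_{\Gamma_2}d\tau-\int_{\Gamma_2}N\,d\tau\int_{\Gamma_1}d\tau=0
\end{equation}
on the interval, and so this identity persists under analytic continuation.

Fix $\kappa$ in the interval. The form $\Xi=(N-q)\,d\tau$ has zero periods over $\Gamma_1$ and $\Gamma_2$. Join $\kappa$ to $s_0\in\{a_2,0\}$ by an arc in the upper half-plane, and let $\Gamma$ be the cycle over this arc. Move $\kappa$ along the arc, once around $s_0$, and back. By the Picard--Lefschetz formula \cite{AGV}, this replaces $\Gamma_j$ by $\Gamma_j+2n_j\Gamma$, where $\pm n_j$ is the intersection number of $\Gamma_j$ and $\Gamma$. Here $|n_1|=1$ and $|n_2|\le1$. In the continued identity \eqref{det} we may replace $N\,d\tau$ by $\Xi$, and it becomes
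\[
2(n_1T_2-n_2T_1)\int_\Gamma\Xi=0 .
\]
Since $0<T_2<T_1$, we conclude that $\int_\Gamma\Xi=0$ for both choices of $s_0$.

Deforming the arcs to the real axis, we see that the integral of $\Xi$ vanishes over each of the intervals $(0,a_3)$, $(a_3,a_2)$, $(a_2,\kappa)$ and $(\kappa,a_1)$. On each of them $w$ has constant argument. So the real polynomial $s(N(s)-q)$ has four distinct zeros, and it vanishes identically. Its coefficient of $s^3$ is $3\sigma$ and its constant term is $-\gamma\kappa$. Hence $\sigma=\gamma=0$.

(ii) Now $N=(s-\kappa)(h+\gamma/s)$. Changing the signs of $h,\gamma,q$ if necessary, assume $\gamma>0$. If $h+\gamma/\kappa\le0$ then $N<0$ on $(\kappa,a_1]$, and otherwise $N<0$ on $[a_3,a_2]$. In either case $q<0$, by \eqref{means}. Differentiate $\int_0^{T_j}N\,d\tau=qT_j$ using \eqref{diff}, divide by $T_j$, and subtract the two equations. The result is
\[
h'\,\big(\av\lambda-\av\mu\big)=\frac\gamma2\big(\av{\lambda^{-1}}-\av{\mu^{-1}}\big)+q\,\partial_\kappa\log\frac{T_1}{T_2}.
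\]
Both terms on the right are negative, the second by Lemma \ref{convex}. So $h'\neq0$.
\end{proof}

\subsection{Averages over Resonant Tori}

The next definition applies to any Hamiltonian of the form \eqref{class}.

\begin{definition}
A \emph{resonance} is a triple $(c_0,t_0,k)$, where $c_0\in\C$ is a unit vector, $k\in\Z^2$ is primitive, and $k\cdot\omega(c_0,t_0)=0$. Its \emph{average} is the function $f:\T\to\R$ such that $f(k\cdot\f)$ is the mean of $H_1(\cdot,c_0,t_0)$ over the closed orbit $\f+\R\,\omega(c_0,t_0)$. Put $b=k\cdot\partial_t\omega(c_0,t_0)$. The resonance is called
\begin{itemize}
\item \emph{scattering} if $b\ne0$ and $f$ is not constant;
\item \emph{capturing} if $b=0$ and $f$ attains its maximum at exactly one point.
\end{itemize}
\end{definition}

Note that $b=0$ if and only if $\partial_t\varrho=0$.

\begin{lemma}\label{active}
Let $Z$ be a compact set of pairs $(r,t)$ for the breathing ellipsoid. Suppose that either $\sigma\neq0$ throughout $Z$, or $\sigma=0\neq\gamma$ throughout $Z$. If $(c_0,t_0,k)$ is a resonance with $(\arg c_0,t_0)\in Z$ and $|k|$ sufficiently large, then its average attains its maximum at exactly one point.
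\end{lemma}

\begin{proof}
By homogeneity we may work on the torus with $2E=1$. We have $k=\pm(m,-n)$, where $m,n>0$ are coprime and $2\pi m/T_1=2\pi n/T_2=:\nu$. The closed orbits $(\tau,\tau+\varsigma)$ are in bijection with $\varsigma\in\R/\frac{2\pi}\nu\Z$, and also with the values of $k\cdot\f\in\T$.

Frozen time is $(\lambda-\mu)\,d\tau$, and $\av{K_1\lambda}$ and $\av{K_2\mu}$ do not depend on $\varsigma$. By Lemma \ref{H1}, up to an additive constant and a positive factor, the mean of $H_1$ over the orbit with parameter $\varsigma$ is
\[
\big\langle K_2(\tau+\varsigma)\lambda(\tau)-K_1(\tau)\mu(\tau+\varsigma)\big\rangle=\text{const}+\sum_{j\ge1}D_j\frac{\sin(j\nu\varsigma)}{j\nu},
\]
where $D_j=N(\lambda)_{jm}\,\mu_{jn}-\lambda_{jm}\,N(\mu)_{jn}$. Now $N(s)=3\sigma s^2-\gamma\kappa/s$ plus an affine function of $s$, and the affine part cancels in $D_j$. Therefore
\[
\frac{D_j}{\lambda_{jm}\mu_{jn}}=3\sigma\Big(\frac{(\lambda^2)_{jm}}{\lambda_{jm}}-\frac{(\mu^2)_{jn}}{\mu_{jn}}\Big)+\gamma\kappa\Big(\frac{(\mu^{-1})_{jn}}{\mu_{jn}}-\frac{(\lambda^{-1})_{jm}}{\lambda_{jm}}\Big).
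\]
By Lemma \ref{fourier}, for large $\nu$ the first bracket has modulus $\asymp(j\nu)^2$, and the second has modulus $\asymp(j\nu)^{4/3}$. Put $\vartheta=\vartheta_1+\vartheta_2$. Under either hypothesis on $Z$ we obtain, uniformly,
\[
|D_1|\ge C^{-1}\nu^{2/3}e^{-\nu\vartheta},\qquad|D_j|\le C(j\nu)^{4/3}e^{-j\nu\vartheta}.
\]
As $|k|\to\infty$ we have $\nu\to\infty$. Hence $\sum_jD_j\sin(ju)/(jD_1)$ converges to $\sin u$ in $C^2(\T)$, and the lemma follows.
\end{proof}

\section{Shadowing of Paths in Action Space}\label{sec4}

In this section $H$ is any Hamiltonian of the form \eqref{class}. We prove that if a path $c(t)$ in action space moves only at scattering or capturing resonances, and moves there slowly and in the resonant direction, then it is shadowed by an orbit.

\subsection{Statement of the Shadowing Theorem}

We first make the Hamiltonian globally convex. Fix a unit vector $c_*\in\C$ and put $Q(I,t)=\frac12\partial_I^2H_0(c_*,t)I\cdot I$. By Euler's identities, $H_0-Q$ vanishes along the ray $\R_+c_*$ together with its first two derivatives in $I$.

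Let $\zeta(I)$ be a cutoff function. We take it to be $1$ when $I$ is within angle $\theta$ of $c_*$ and $|I|\ge2R_0$, and to be $0$ when the angle exceeds $2\theta$ or $|I|\le R_0$. We can arrange that $|\partial^j\zeta|\le C(\theta|I|)^{-j}$ for $j\le2$. Define
\[
\hat H=Q+\zeta\,(H-Q)\quad\text{on }\T^2\times\R^2\times\T .
\]
Then $\partial_I^2(\hat H-Q)=O(\theta)+O(\theta^{-2}R_0^{-1})$. Fixing $\theta$ small and then $R_0$ large, we obtain
\begin{equation}\label{ext}
C^{-1}\le\partial_I^2\hat H\le C,\qquad|\partial_\f\hat H|\le C(1+|I|).
\end{equation}
Let $\C_*$ be the open cone of vectors within angle $\theta/2$ of $c_*$.

\begin{definition}
Let $(c_0,t_0,k)$ be a resonance and let $\delta\in(0,1)$. A compact time interval is a \emph{$\delta$-episode} of a path $c(t)$ at this resonance if on that interval $c$ is smooth, $\dot c\in\R k$, $|\dot c|\le\delta|c|/8$, and
\begin{equation}\label{near}
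|c|\ge\frac1\delta,\qquad\Big|\frac c{|c|}-c_0\Big|+\operatorname{dist}(t,t_0+2\pi\Z)\le\delta,\qquad|k\cdot\omega(c,t)|\le\delta\sqrt{|c|}.
\end{equation}
\end{definition}

\begin{theorem}\label{shadow}
There are constants $C,R_1>0$, and a number $\delta\in(0,1)$ for each scattering or capturing resonance with $c_0\in\C_*$, with the following property. Let $c:\R\to\C_*$ be continuous, with $|c|\ge R_1$. Suppose $c$ is locally constant outside a family of intervals at mutual distance at least $2$, each of which is a $\delta$-episode at such a resonance, with the corresponding $\delta$. Then $H$ has an orbit such that
\[
|I(t)-c(t)|\le C\sqrt{|c(t)|}\quad\text{for all }t\in\R .
\]
\end{theorem}

It will be important that each $\delta$ depends only on its own resonance, and not on the others used by the path.

\subsection{Minimisers of a Modified Action}

Let $\hat L(\f,\dot\f,t)$ be the Legendre transform of $\hat H$. Consider a continuous, piecewise smooth path $c(t)\in\C_*$, and a function $W(\f,t)$ that is smooth in $\f$ and piecewise smooth in $t$, such that
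\begin{equation}\label{data}
|c|\ge R_1,\qquad|\dot c|\le|c|,\qquad|W|\le|c|,\qquad|\partial_\f W|\le|c| .
\end{equation}
Define
\[
\tilde L=\hat L-c(t)\cdot\dot\f+W(\f,t).
\]
By a \emph{minimiser} we mean a curve that minimises $\int\tilde L\,dt$ among all $H^1$ curves in $\T^2$ with the same endpoints, in all homotopy classes. By \eqref{ext} and the direct method, minimisers exist on every compact interval. Along a minimiser the momentum $I=\partial_{\dot\f}\hat L$ is Lipschitz, and
\begin{equation}\label{EL}
\dot\f=\partial_I\hat H,\qquad\dot I=-\partial_\f\hat H+\dot c+\partial_\f W .
\end{equation}

\begin{lemma}\label{apriori}
If $R_1$ is large enough, every minimiser on an interval of length at least $2$ satisfies $|I(t)-c(t)|\le C\sqrt{|c(t)|}$, where $C$ depends only on $\hat H$.
\end{lemma}

\begin{proof}
Fix a time $\bar t$, and put $\bar c=c(\bar t)$ and $J=|\bar c|$. Take a subinterval of length $J^{-1/2}$ containing $\bar t$. On it we have $|c-\bar c|\le2\sqrt J$. Write $\dot\f=\omega(\bar c,t)+\sqrt J\,w$.

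We have $\hat H(\f,\bar c,t)=H_0(\bar c,t)+O(J)$ and $\partial_I\hat H(\f,\bar c,t)=\omega(\bar c,t)+O(1)$. By \eqref{ext} and \eqref{data}, it follows that after subtracting a function of $t$ alone,
\[
C^{-1}|w|^2-C\le\tilde L/J\le C|w|^2+C .
\]
Any two points of $\T^2$ can be joined on our subinterval by a curve with constant $w$ and $|w|\le2\pi$. Comparing the minimiser with such a curve, we find a time $t'$ in the subinterval with $|w(t')|\le C$. By \eqref{ext} this gives $|I(t')-\bar c|\le C\sqrt J$.

Finally $|\dot I|\le C(|I|+J)$ by \eqref{EL}. Gronwall's inequality then yields $|I(\bar t)-I(t')|\le C\sqrt J$.
\end{proof}

We enlarge $R_1$ so that $\zeta=1$, and thus $\hat H=H$, on a neighbourhood of every point $I$ allowed by this lemma.

\subsection{A Forbidden Phase}

We now show that near a resonance the minimisers avoid one value of $k\cdot\f$. We begin with the model problem. For a resonance $(c_0,t_0,k)$, put $B=\partial_I^2H_0(c_0,t_0)$. For $u_*\in\R$ and a Lipschitz curve $\psi:[-S,S]\to\R^2$, define
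\[
\mathcal A_S(\psi)=\int_{-S}^S\Big(\frac12B^{-1}\psi'\cdot\psi'-f(u)\Big)ds,\qquad u(s)=u_*+\frac{bs^2}2+k\cdot\psi(s).
\]
Call a Lipschitz curve $\psi:\R\to\R^2$ \emph{minimal} if, for every $S$, it minimises $\mathcal A_S$ among Lipschitz curves with the same endpoints modulo $2\pi\Z^2$.

\begin{lemma}\label{model}
If the resonance is scattering or capturing, then there is $u_*$ for which no minimal curve has $\psi(0)=0$.
\end{lemma}

\begin{proof}
Adding a constant to $f$ does not change the minimal curves.

\emph{The capturing case.} Normalise $\max f=0$, and let $u_0$ be the point of maximum. The integrand is then nonnegative. It vanishes for curves at rest on the circle $\Sigma=\{\psi\in\T^2:u=u_0\bmod2\pi\}$, which is connected because $k$ is primitive.

Let $\psi$ be minimal. Compare it with a curve that moves to $\Sigma$ in unit time, waits there, and moves to the final point in unit time. This shows that the action of $\psi$ on $\R$ is finite. Hence there are times $s_j^\pm\to\pm\infty$ at which the distance from $\psi$ to $\Sigma$ tends to $0$.

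On $[s_j^-,s_j^+]$, compare $\psi$ with a curve that moves to the nearest point of $\Sigma$ in unit time, travels along $\Sigma$ at speed $O(1/(s_j^+-s_j^-))$, and leaves $\Sigma$ in unit time. The action of this curve tends to $0$. So $\psi$ has zero action, and $u\equiv u_0$. Any $u_*\not\equiv u_0$ therefore has the required property.

\emph{The scattering case.} Normalise $f$ to have mean zero, and let $F$ be a periodic primitive of $f$. For any Lipschitz curve $\psi$ we have
\[
bs\,f(u)=(F(u))'-f(u)\,k\cdot\psi'.
\]
Divide by $bs$, and integrate by parts on $1\le|s|\le S$. Using the Cauchy--Schwarz inequality, we obtain
\[
\Big|\int_{-S}^Sf(u)\,ds\Big|\le C+C\|\psi'\|_{L^2(-S,S)},
\]
with $C$ independent of $S$.

Let $\psi$ be minimal with $\psi(0)=0$. Comparison with an affine curve of displacement at most $2\pi$ gives $\|\psi'\|^2_{L^2(-S,S)}\le C+C\|\psi'\|_{L^2(-S,S)}$ for $S\geq1$. Thus $\psi'\in L^2(\R)$. The Euler--Lagrange equation $\psi''=-f'(u)Bk$ shows that $\psi''$ is bounded, so $\psi'\to0$ as $s\to\pm\infty$. With $U(u)=bu-(Bk\cdot k)f(u)$, we therefore have
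\begin{equation}\label{pend}
u''=U'(u),\qquad u(0)=u_*,\qquad u'(s)-bs\to0\quad\text{as }s\to\pm\infty .
\end{equation}
In particular $u'(s_0)=0$ for some $s_0$, and then $u$ is even about $s_0$. Letting $s\to\infty$ in $u'(s_0+s)+u'(s_0-s)=0$ gives $2bs_0=0$. Hence $u'(0)=0$.

It remains to choose $u_*$ so that the solution with $u(0)=u_*$ and $u'(0)=0$ violates \eqref{pend}. Replacing $u$ by $-u$ if necessary, assume $b>0$. If $U'$ has a zero, take $u_*$ to be that zero; the solution is then constant.

Otherwise $U'>0$. Write $(U^{-1})'=b^{-1}+\rho$. The function $\rho$ is $2\pi b$-periodic with mean zero, and it is not identically zero because $f$ is not constant. Along the solution, $w=u'$ increases to infinity, and $U(u)=U(u_*)+w^2/2$. Therefore $ds=\big(b^{-1}+\rho(U(u_*)+w^2/2)\big)dw$, and so
\[
\lim_{s\to\infty}\Big(s-\frac{u'(s)}b\Big)=\int_0^\infty\rho\Big(U(u_*)+\frac{w^2}2\Big)dw .
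\]
Integration by parts shows that this integral converges uniformly in $U(u_*)$. As a function of $U(u_*)$, its $j$th Fourier coefficient, for $j\neq0$, is that of $\rho$ multiplied by the Fresnel integral $\int_0^\infty e^{ijw^2/2b}dw\neq0$. Hence it is nonzero for some $u_*$.
\end{proof}

\begin{lemma}\label{barrier}
Let $(c_0,t_0,k)$ be a scattering or capturing resonance with $c_0\in\C_*$, and let $u_*$ be given by Lemma \ref{model}. There is $\delta\in(0,1)$ with the following property. Suppose that $c,W$ satisfy \eqref{data} and $|\dot c|+|W|\le\delta|c|$ on $[\bar t-1,\bar t+1]$, and that \eqref{near} holds at time $\bar t$. Then every minimiser on $[\bar t-1,\bar t+1]$ satisfies
\[
\operatorname{dist}\big(k\cdot\f(\bar t),\,u_*+2\pi\Z\big)>\delta .
\]
\end{lemma}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $\delta\to0$. We omit the index, and all limits below are taken along this sequence. Put $\bar c=c(\bar t)$ and $J=|\bar c|$. Then $J\to\infty$ and $\bar c/J\to c_0$. By periodicity we may assume $\bar t\to t_0$, and we choose lifts of $\f$ with $k\cdot\f(\bar t)\to u_*$.

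Rescale time by $t=\bar t+s/\sqrt J$, and write
\[
\f(t)=\Phi(s)+\psi(s),\qquad\Phi(s)=\f(\bar t)+\int_{\bar t}^t\omega(\bar c,t')\,dt'.
\]
Then $\psi(0)=0$ and $\dot\f=\omega(\bar c,t)+\sqrt J\,\psi'$. For bounded $s$ we have $|c(t)-\bar c|=o(\sqrt J)$. So by Lemma \ref{apriori}, on each bounded interval we eventually have $|\psi'|\le C$, with $C$ independent of the interval. A subsequence converges locally uniformly to a Lipschitz curve $\psi_\infty$ with $\psi_\infty(0)=0$. We show that $\psi_\infty$ is minimal, which contradicts Lemma \ref{model}.

Fix $S$. Uniformly for $|s|\le S$ and bounded $X\in\R^2$, homogeneity gives
\[
\hat H(\f,\bar c+\sqrt JX,t)=H_0(\bar c,t)+\sqrt J\,\omega(\bar c,t)\cdot X+J\Big(\frac12BX\cdot X+H_1(\f,c_0,t_0)+o(1)\Big).
\]
When $\psi'$ is bounded, \eqref{ext} shows that the supremum defining $\hat L$ is attained at bounded $X$. Also $W=o(J)$ and $(c-\bar c)\cdot\sqrt J\psi'=o(J)$. Hence, after subtracting a function of $t$ alone,
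\begin{equation}\label{lag}
\tilde L/J=\frac12B^{-1}\psi'\cdot\psi'-H_1(\Phi+\psi,c_0,t_0)+o(1)
\end{equation}
along any uniformly Lipschitz sequence of curves.

Let $\tilde\psi$ be such a sequence on $[-S,S]$, converging uniformly to $\tilde\psi_\infty$. Expand $H_1(\cdot,c_0,t_0)$ in its absolutely convergent Fourier series. If $l\in\Z^2\setminus\Z k$, then $l\cdot\omega(c_0,t_0)\neq0$, and
\[
(l\cdot\Phi)'=\sqrt J\,\big(l\cdot\omega(c_0,t_0)+o(1)\big),\qquad(l\cdot\Phi)''=O(1).
\]
Integration by parts then gives $\int_{-S}^Se^{il\cdot(\Phi+\tilde\psi)}ds\to0$. On the other hand, the last inequality in \eqref{near} gives $k\cdot\Phi(s)\to u_*+bs^2/2$ uniformly. The harmonics with $l\in\Z k$ make up $f$, and so
\begin{equation}\label{avg}
\int_{-S}^SH_1(\Phi+\tilde\psi,c_0,t_0)\,ds\longrightarrow\int_{-S}^Sf\Big(u_*+\frac{bs^2}2+k\cdot\tilde\psi_\infty\Big)ds .
\end{equation}

Now let $\tilde\psi_\infty$ be any Lipschitz curve with the same endpoints as $\psi_\infty$ modulo $2\pi\Z^2$. Add to it an affine function tending to zero, to obtain $\tilde\psi$ with the same endpoints as $\psi$ modulo $2\pi\Z^2$. Then $\Phi+\tilde\psi$ is a competitor for the minimiser. By \eqref{lag}, \eqref{avg} and the weak lower semicontinuity of the kinetic term, $\mathcal A_S(\psi_\infty)\le\mathcal A_S(\tilde\psi_\infty)$. Thus $\psi_\infty$ is minimal.
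\end{proof}

\begin{proof}[Proof of Theorem \ref{shadow}]
To each resonance assign the $u_*$ and $\delta$ of Lemma \ref{barrier}. Choose a smooth function $\varpi$ on $\T$, supported within distance $\delta$ of $u_*$, with $0\le\varpi\le2\pi/\delta$ and mean $1$. Let $\chi$ be the periodic function with $\chi'=\varpi-1$ and $\chi(0)=0$, so that $|\chi|\le2\pi$.

On an episode write $\dot c=\ell(t)k$, and set $W=\ell(t)\chi(k\cdot\f)$. Outside the episodes set $W=0$. Since $|\dot c|\le\delta|c|/8$ on an episode, \eqref{data} holds, and $|\dot c|+|W|\le\delta|c|$ at all times within distance $1$ of that episode. On the episode, \eqref{EL} becomes
\[
\dot I=-\partial_\f\hat H+\ell(t)\,\varpi(k\cdot\f)\,k,
\]
and outside the episodes the last term is absent.

Take a minimiser on $[-n,n]$, with arbitrary endpoints. By Lemma \ref{barrier}, the last term vanishes on $[-n+1,n-1]$. By Lemma \ref{apriori}, the minimiser is therefore an orbit of $H$ on that interval, and it satisfies the required estimate. As $n\to\infty$, a subsequence of the points $(\f(0),I(0))$ converges. The orbit through the limit point is the one we want.
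\end{proof}

\section{Construction of Transition Chains}\label{sec5}

It remains to build paths to which Theorem \ref{shadow} applies. From now on, an \emph{episode} is a $\delta$-episode with the $\delta$ that this theorem assigns to the resonance. In both propositions below, $H$ is any Hamiltonian of the form \eqref{class}.

\subsection{Chains of Scattering Resonances}

\begin{proposition}\label{scat}
Suppose $(c_0,t_1,k_1)$ and $(c_0,t_2,k_2)$ are scattering resonances, with $k_1,k_2$ linearly independent. Then there are $\e,x_0,C>0$ such that for every $\e$-Lipschitz function $x:\R\to[x_0,\infty)$ there is an orbit with $|I(t)-x(t)^2c_0|\le Cx(t)$ for all $t$.
\end{proposition}

\begin{proof}
Take $c_*=c_0$ in Section \ref{sec4}. Write $c_0=\alpha_1k_1+\alpha_2k_2$, and choose $t_1,t_2\in[0,2\pi)$. For $m\in\Z$ put $J_m=x(8\pi m)^2$ and $\Delta_m=J_{m+1}-J_m$. Then $|\Delta_m|\le C\e\sqrt{J_m}$.

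On $[8\pi m,8\pi(m+1)]$ we let $c$ start at $J_mc_0$ and move at constant velocity during two intervals of length $\sqrt{\e/J_m}$. During the first, which begins at $8\pi m+t_1$, it moves by $\Delta_m\alpha_1k_1$. During the second, which begins at $8\pi m+4\pi+t_2$, it moves by $\Delta_m\alpha_2k_2$. It thus ends at $J_{m+1}c_0$.

On the $j$th interval we have $|\dot c|\le C\sqrt\e\,|c|$ and $|k_j\cdot\omega(c,t)|\le C\sqrt{\e|c|}$. So both intervals are episodes if $\e$ is small and $x_0$ is large. Theorem \ref{shadow} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\sigma\not\equiv0$, choose $t_0$ with $\sigma(t_0)\neq0$. Otherwise choose $t_0$ with $\gamma(t_0)\neq0$, which is possible because the ellipsoids are not all similar. By Lemma \ref{sweep}(i) there is a unit vector $c_0\in\C$, with argument $r_0$, such that $\partial_t\varrho(r_0,t_0)\ne0$.

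For small $\eta$, the set $Z=\{r_0\}\times[t_0-\eta,t_0+\eta]$ satisfies the hypothesis of Lemma \ref{active}, and $\partial_t\varrho\neq0$ on $Z$. As $t$ runs through this interval, $\omega(c_0,t)$ passes through infinitely many rational directions. By Lemma \ref{active}, all but finitely many of them give scattering resonances. Apply Proposition \ref{scat} to two of these, and recall that $v=\sqrt{2H_0}\asymp|I|$.
\end{proof}

\subsection{Chains of Capturing Resonances}

Let $\mathcal R$ be an open interval of arguments such that $\varrho(r,\cdot)$ is nonconstant for every $r\in\mathcal R$. Put $\bar\varrho(r)=\max_t\varrho(r,t)$. By \eqref{twist}, this function is continuous and strictly increasing. Hence the values of $r$ for which $\bar\varrho(r)$ is a rational direction form a countable dense subset of $\mathcal R$.

For each such $r$, let $c_0$ be the unit vector with argument $r$, and let $k$ be a primitive vector orthogonal to the direction $\bar\varrho(r)$. Choose a component $(t_+,t_-)$ of the open set $\{t\in\R:\varrho(r,t)<\bar\varrho(r)\}$. Both $(c_0,t_+,k)$ and $(c_0,t_-,k)$ are resonances with $b=0$. We call $r$ \emph{good} if both are capturing.

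\begin{proposition}\label{capt}
Suppose the good values are dense in $\mathcal R$. Then there are $\e,x_0,C>0$ such that for every $\e$-Lipschitz function $x:\R\to[x_0,\infty)$ there is an orbit with $\big|\log|I(t)|-x(t)\big|\le C$ for all $t$. Along it, $\arg I$ stays in a compact subset of $\mathcal R$.
\end{proposition}

\begin{proof}
Choose $c_*$ with argument in $\mathcal R$, and shrink $\mathcal R$ so that its closure lies in the original interval and it consists of arguments of vectors in $\C_*$. Call an open subinterval a \emph{$k$-corridor} if the following holds: whenever $c,c'$ are sufficiently large vectors with arguments in the subinterval, and $c'-c\in\R k$, there is an episode of length less than $1$ that leads from $c$ to $c'$, along which the path has norm comparable to $|c|$. By periodicity, such an episode can be translated by any multiple of $2\pi$.

We claim that every good value $r_0$ is the left endpoint of a $k$-corridor, where $k$ is the vector associated with $r_0$. Near $t_+$ and near $t_-$, the equation $\varrho(r(t),t)=\bar\varrho(r_0)$ defines a smooth function $r(t)$ with $r(t_\pm)=r_0$ and $\dot r(t_\pm)=0$. Since $\partial_r\varrho>0$, we have $r(t)>r_0$ just after $t_+$ and just before $t_-$. Fix a small $\eta>0$, and put
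\[
r_1=\min\{r(t_++\eta),\,r(t_--\eta)\}>r_0 .
\]

Suppose that $c'-c\in\R k$ and $r_0<\arg c<\arg c'<r_1$. By the intermediate value theorem there are times $t'<t''$ in $[t_+,t_++\eta]$ with $r(t')=\arg c$ and $r(t'')=\arg c'$. If instead $\arg c>\arg c'$, we find such times in $[t_--\eta,t_-]$.

For $t\in[t',t'']$, let $c(t)$ be the point of the line $c+\R k$ with argument $r(t)$. The vector $k$ is not parallel to $c_0$, because $k\cdot\omega=0<c_0\cdot\omega$ at the resonance. So for small $\eta$ the path is well defined, with $|c(t)|\asymp|c|$ and $|\dot c(t)|\le C|\dot r(t)|\,|c(t)|$. By construction $k\cdot\omega(c(t),t)=0$. Since $\dot r(t_\pm)=0$, the interval $[t',t'']$ is an episode, provided that $\eta$ was fixed small enough and $|c|$ is large. Thus $(r_0,r_1)$ is a $k$-corridor, as claimed.

Now choose a second good value $r_0'\in(r_0,r_1)$, so close to $r_0$ that $0<\bar\varrho(r_0')-\bar\varrho(r_0)<\pi$. Its vector $k'$ is independent of $k$. By the claim, $(r_0,r_1)$ contains a $k'$-corridor, which is then a $k$-corridor as well. Fix a unit vector $d$ with argument in this smaller corridor, and write $d=\alpha k+\alpha'k'$.

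Put $J_m=\exp x(12\pi m)$ and $\Delta_m=J_{m+1}-J_m$, so that $|\Delta_m|\le C\e J_m$. If $\e$ is small, the three points
\[
J_md,\qquad J_md+\Delta_m\alpha k,\qquad J_{m+1}d
\]
have arguments in the smaller corridor. The first two differ by a multiple of $k$, and the last two by a multiple of $k'$. If $x_0$ is large, they are therefore joined by two episodes. We place these in $[12\pi m,12\pi(m+1)]$, at distance at least $2$ from each other and from the endpoints. The resulting path satisfies $\big|\log|c(t)|-x(t)\big|\le C$, and Theorem \ref{shadow} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By hypothesis $(\sigma,\gamma)\ne(0,0)$ at all times. By Lemma \ref{sweep}(i), there is an open interval $\mathcal R$, whose closure consists of arguments of vectors in $\C$, on which $\partial_t\varrho(\cdot,0)\neq0$. The set
\[
Z=\{(r,t)\in\overline{\mathcal R}\times\T:\ \partial_t\varrho(r,t)=0\}
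\]
is compact, and $\sigma\ne0$ on $Z$ by Lemma \ref{sweep}(ii). So by Lemma \ref{active}, all but finitely many of the $r\in\mathcal R$ for which $\bar\varrho(r)$ is a rational direction are good. The theorem follows from Proposition \ref{capt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The hypothesis provides an interval $\mathcal R$ as above. The countably many resonances $(c_0,t_\pm,k)$ depend only on $H_0$. For each of them, the condition that $f$ has a unique and nondegenerate global maximum is open in $H_1$. It is also dense, since adding $|I|\,g(k\cdot\f)$ to $H_1$ adds $g$ to $f$. On the intersection of these open dense sets, Proposition \ref{capt} applies.
\end{proof}

\begin{remark}
A smooth potential $V(y,t)$ that is even in each $y_i$ descends to $\U_t$, where it is a term $H_2$ in \eqref{class}. Theorems \ref{thm1} and \ref{thm2} therefore remain true in the presence of such a potential. This covers a free particle constrained to $M_t$. Indeed, with $z=G_t(y)$,
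\[
\frac12|\dot z|^2=\frac12g_t(\dot y,\dot y)-\sum_i\Big(\frac{\ddot a_i}4-\frac{\dot a_i^2}{8a_i}\Big)y_i^2+\frac d{dt}\sum_i\frac{\dot a_iy_i^2}4,
\]
and $|\dot z|=v+O(1)$.
\end{remark}

\begin{remark}
For a breathing ellipsoid in $\R^d$ with $a_1(t)>\dots>a_d(t)$, each section by three coordinate axes is invariant, by symmetry. If the ellipsoids are not all similar, the same is true of one of these sections. So Theorem \ref{thm1} holds as stated in every dimension $d\ge3$. Theorem \ref{thm2} holds whenever one such section satisfies its hypothesis.
\end{remark}

\begin{remark}
The flow of a pulled-back metric depends on the embeddings. Replace $G_t$ by $G_t\circ\Psi_t$, where $\Psi_t$ is a smooth loop of diffeomorphisms of $\mathbb S^2$ with velocity field $X_t$. This adds $p(X_t)$ to $H_1$, provided we work on the original tori rather than their quotients. Theorem \ref{thm1} then holds for an open and dense set of loops $\Psi$, which contains the constant loops.

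To see this, note that it is an open condition for the two resonances in its proof to be scattering. For density, reparametrise $\Psi$ in time, fixing $t_1,t_2$, so that $X_{t_j}$ is multiplied by $1+\eta$. Each average is affine in $\eta$ and nonconstant at $\eta=-1$. It is therefore constant for at most one value of $\eta$.
\end{remark}

\appendix

\section{Fourier Coefficients and Complex Singularities}

We recall the form of Darboux's method that was used in Lemma \ref{fourier}; compare \cite{FO}.

\begin{lemma}\label{darboux}
Let $g$ be $T$-periodic and holomorphic in $0\le\operatorname{Im}\tau<\vartheta$. Suppose it extends holomorphically across $\operatorname{Im}\tau=\vartheta$, except at finitely many points $\tau_j$ modulo $T$. Suppose also that in a disc around $\tau_j$, slit vertically upwards from $\tau_j$, it is holomorphic and
\[
g(\tau)=c_j(\tau-\tau_j)^{\beta_j}\big(1+O(|\tau-\tau_j|^{2/3})\big).
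\]
Then, as $\nu\to+\infty$ in $\frac{2\pi}T\Z$,
\[
\int_0^Tg(\tau)e^{i\nu\tau}d\tau=\sum_je^{i\nu\tau_j}\nu^{-\beta_j-1}\big(C_j+O(\nu^{-2/3})\big),\qquad|C_j|=\frac{2\pi|c_j|}{|\Gamma(-\beta_j)|}.
\]
The estimate is uniform over families for which the hypotheses hold uniformly.
\end{lemma}

\begin{proof}
Push the contour up to $\operatorname{Im}\tau=\vartheta+\eta$, for a small fixed $\eta>0$. At each slit, make a detour that runs down one side, around $\tau_j$ at distance $1/\nu$, and up the other side. The horizontal parts contribute $O(e^{-\nu(\vartheta+\eta)})$.

On the $j$th detour substitute $\tau=\tau_j+iw/\nu$. Up to an exponentially small error, the leading term becomes Hankel's loop integral of $w^{\beta_j}e^{-w}$, whose modulus is $2\pi/|\Gamma(-\beta_j)|$. The remainder contributes $O(e^{-\nu\vartheta}\nu^{-\beta_j-5/3})$.
\end{proof}

In Lemma \ref{fourier}, the exponents $\beta_j$ for the functions $s$, $s^2$, $s^{-1}$ are $\frac23$, $\frac43$, $-\frac23$ at a branch point. At the pole they are $-2$ for $s$ and $-4$ for $s^2$, while $s^{-1}$ is regular there. In each two-sided estimate of that lemma, a single singular point has the smallest exponent, so no cancellation can occur.

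\end{document}
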